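# Exact Diffuson and Cooperon under generic uniform SU(2) gauge fields: Spin isotropization, transient backscattering, and the longest-lived spin mode

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study spin-1/2 matter waves in a two-dimensional white-noise potential under an arbitrary uniform SU(2) gauge field. For weak disorder, we sum the ladder and maximally crossed series in closed form at every wave vector, frequency, and spin–orbit strength. The solution is algebraic in one ellipsoidal coordinate and removes the need for rational approximations. A single expression then describes the diffusive background, the coherent backscattering dip, and the transient backscattering peak. The spin isotropization time obeys an exact quartic equation, and the known cubic equation underestimates it by less than 3.5%. We also obtain the exact dispersion relation of the transient peak and prove that the longest-lived spin mode has its wave vector on a principal axis of the gauge field. The spin helix outlives the uniform polarization whenever the smallest precession angle per scattering time is at most $\sqrt3$. This constant is sharp: close to the persistent-spin-helix point, the order of the two lifetimes is reversed above it.

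## I. INTRODUCTION

A wave launched into a random medium forgets its initial direction after a few collisions. Interference between mutually reversed paths survives the disorder average and produces coherent backscattering (CBS). For weak disorder, these two effects are described by the Diffuson and the Cooperon [1].

With spin–orbit coupling (SOC), both become matrices, and precession between collisions relaxes the spin [2]. Relaxation stops at the persistent-spin-helix (PSH) point, where one uniform spin component and a helical texture are conserved [3,4]. Away from this point, the spin diffusion equation predicts that the helix is the longer lived of the two [5,6]. That equation requires the precession angle per collision to be small.

For larger angles, the kernel of the Diffuson is known as an angular integral [7–9]. It has been evaluated in several special cases. At zero wave vector, pure Rashba SOC leads to a cubic pole equation [10–12], and the out-of-plane element is known for any mixture of Rashba and Dresselhaus couplings [7,13]. At finite wave vector, there are analytic results at the PSH point [14] and for the response functions of the clean Rashba gas [15]. Generic finite-wave-vector modes have been treated numerically [7,8].

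Cold atoms give direct access to the time-dependent momentum distribution [16]. For this setting, Kakoi, Miniatura, and Slevin predicted a transient peak displaced from the backscattering direction [17]. They then constructed the density matrix for any uniform SU(2) gauge field [18]. Their construction uses a rational ansatz that is diagonal in the spin channels and yields a cubic equation for the spin isotropization time. The transient peak requires a second approximation, which neglects channel mixing and expands around zero frequency. Kakoi has since extended the ansatz to nonlinear couplings, for the Diffuson at zero wave vector [19].

In this paper, we solve the model of Ref. [18] without either approximation. The main result is the closed form (11)–(12) of the full kernel, which to our knowledge has not been given before. From it we derive exact equations for the isotropization time and for the lifetime of the transient peak. We also determine where in wave-vector space the slowest spin mode lies, a question that the earlier approximations cannot address.

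Section II defines the model. Section III A reduces the Diffuson and Cooperon to one $3\times3$ kernel, and Sec. III B gives this kernel and its consequences. Section IV compares the results with earlier ones, and Sec. V discusses their scope. The longer proofs are in the Appendices.

## II. MODEL

### A. Clean Hamiltonian

Rotations of the spatial and spin axes bring any uniform SU(2) vector potential in two dimensions to the form [17]

$$
\hat H_0=\frac{(\hat p_x+\hbar\kappa\cos\eta\,\hat\sigma_x)^2+(\hat p_y+\hbar\kappa\sin\eta\,\hat\sigma_y)^2}{2m},\qquad 0\le\eta\le\frac\pi4 . \tag{1}
$$

The value $\eta=\pi/4$ corresponds to pure Rashba SOC, and $\eta=0$ is the PSH point. We take $\kappa,\eta>0$ unless stated otherwise. The eigenstates $|\mathbf k,s\rangle$, with $s=\pm$, have energies $\mathcal E_s(\mathbf k)$.

### B. Disordered potential

The potential is spin independent, with $\overline{V(\mathbf r)V(\mathbf r')}=\gamma_0\delta(\mathbf r-\mathbf r')$. The scattering time is $\tau=\hbar/(\pi\nu\gamma_0)$, where $\nu$ is the density of states, and the mean free path is $\ell=v_{\rm F}\tau$.

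A particle moving along $\mathbf n=(\cos\theta,\sin\theta)$ precesses with angular velocity $\boldsymbol\Omega/\tau$, where

$$
\boldsymbol\Omega=(a\cos\theta,\ b\sin\theta,\ 0),\qquad a=2\kappa\ell\cos\eta,\qquad b=2\kappa\ell\sin\eta\le a. \tag{2}
$$

The Bloch vector of $|\mathbf k,s\rangle$ is $\mathbf s=s\,\boldsymbol\Omega/|\boldsymbol\Omega|$.

As in Ref. [18], we assume $k_{\rm F}\ell\gg1$ and $k_{\rm F}\gg\kappa$. Throughout, *exact* refers to the ladder and maximally crossed series in the limit $k_{\rm F}\ell\to\infty$ at fixed $\kappa\ell$, $q\ell$, and $\omega\tau$. The wave vectors $\mathbf q$ and $\mathbf Q$ are measured in units of $1/\ell$. We set $z=1-i\omega\tau$, which is $-x_\omega$ in the notation of Ref. [18].

## III. DIAGRAMMATIC CALCULATIONS

### A. Reduction to a single kernel

#### 1. Diffuson, Cooperon, and momentum distribution

Consider two averaged Green's functions in branches $s$ and $s'$. After multiplication by $\gamma_0$ and radial integration, their product becomes

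$$
\big[z+i\mathbf q\cdot\mathbf n+i(s-s')|\boldsymbol\Omega|/2\big]^{-1}.
$$

One rung of the ladder is therefore a straight flight of length $l\ell$, integrated over $l>0$ and averaged over $\theta$. The flight has weight $e^{-(z+i\mathbf q\cdot\mathbf n)l}$ and rotates the spinor by $e^{-il\boldsymbol\Omega\cdot\boldsymbol\sigma/2}$. It rotates the Bloch vector by $e^{-il\boldsymbol\Omega\cdot\mathbf L}$, where $(L_k)_{ij}=-i\epsilon_{kij}$.

Writing $\langle\cdots\rangle$ for the average over $\theta$, the density and spin kernels are

$$
\Big\langle\frac1{z+i\mathbf q\cdot\mathbf n}\Big\rangle=\frac1\rho,\qquad
\mathsf\Pi(\mathbf q,z)=\Big\langle\frac1{z+i\mathbf q\cdot\mathbf n+i\boldsymbol\Omega\cdot\mathbf L}\Big\rangle, \tag{3}
$$

with $\rho=\sqrt{z^2+q^2}$. Summing over paths with at least one flight gives

$$
G_0=\frac1{\rho-1},\qquad \mathsf G=(\mathsf K-1)^{-1},\qquad \mathsf K:=\mathsf\Pi^{-1}. \tag{4}
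$$

Let $U=u_0-i\mathbf u\cdot\boldsymbol\sigma$ be the spinor rotation along a path, and let $O$ be the corresponding rotation matrix. Let $\varrho_0$ and $\varrho$ project onto the initial and final spin states, with Bloch vectors $\mathbf s_0$ and $\mathbf s$. The path contributes ${\rm Tr}(\varrho U\varrho_0U^\dagger)=(1+\mathbf s\cdot O\mathbf s_0)/2$ to the Diffuson. Including single scattering,

$$
\Gamma^{\rm D}=\frac{\gamma_0}2\big[1+\mathbf s\cdot\mathbf s_0+G_0+\mathbf s\cdot\mathsf G\mathbf s_0\big]_{\mathbf q=0}. \tag{5}
$$

Reversing the path replaces $U$ by $U^\dagger$. The Cooperon weight is thus ${\rm Tr}(\varrho U\varrho_0U)$, and the relevant wave vector is $\mathbf Q=(\mathbf k+\mathbf k_0)\ell$. The Pauli algebra gives

$$
4\,{\rm Tr}(\varrho U\varrho_0U)=4u_0^2-2+2\,\mathbf s\cdot\mathbf s_0-4(\mathbf u\cdot\mathbf s)(\mathbf u\cdot\mathbf s_0)-4iu_0\mathbf u\cdot(\mathbf s+\mathbf s_0).
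$$

We substitute $4u_0^2=1+{\rm tr}\,O$, $4\mathbf u\mathbf u^\top=O+O^\top+1-{\rm tr}\,O$, and $-4iu_0\mathbf u={\rm tr}(\mathbf LO)$. Summing over paths then yields

$$
\Gamma^{\rm C}=\frac{\gamma_0}4\Big\{(1+\mathbf s\cdot\mathbf s_0)\,{\rm tr}\,\mathsf G-(1-\mathbf s\cdot\mathbf s_0)G_0-\mathbf s\cdot(\mathsf G+\mathsf G^\top)\mathbf s_0+{\rm tr}\big[(\mathbf s+\mathbf s_0)\cdot\mathbf L\,\mathsf G\big]\Big\}_{\mathbf q=\mathbf Q}. \tag{6}
$$

For the initial state $|\mathbf k_0,s_0\rangle$ of energy $E_0$, the scattered momentum distribution is [Ref. 18, Eq. (63)]

$$
n_s(\mathbf k,t)=\frac{2\tau^3}{\hbar^2}\int\frac{d\omega}{2\pi}\,
\frac{(\Gamma^{\rm D}+\Gamma^{\rm C})\,e^{-i\omega t}}{z\,\{z^2+\tau^2[\mathcal E_s(\mathbf k)-E_0]^2/\hbar^2\}}. \tag{7}
$$

At $\mathbf Q=0$ and $\mathbf s=-\mathbf s_0$, Eqs. (5) and (6) cancel, which is the CBS dip. It remains to find $\mathsf K$.

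#### 2. Long-lived poles

A pole of $\mathsf G$ at $z$ contributes a factor $e^{(z-1)t/\tau}$. We need two properties of the poles that live longer than $2\tau$. They are analogous to those of overdamped oscillator networks [20].

The matrix $\mathsf H=\mathbf q\cdot\mathbf n+\boldsymbol\Omega\cdot\mathbf L$ is Hermitian and odd in $\mathbf n$, so $\mathsf\Pi=\langle z/(z^2+\mathsf H^2)\rangle$. Hence $\mathsf\Pi$ is analytic for ${\rm Re}\,z>0$, and $0<\mathsf\Pi\le1/z$ for real $z>0$. For each unit vector $v$ there is a probability measure $\mathcal P$, independent of $z$, such that

$$
v^\dagger\mathsf\Pi v=\int\frac{z\,d\mathcal P(\epsilon)}{z^2+\epsilon^2}=\alpha z^*+\alpha'z,\qquad
\alpha=\int\Big|\frac z{z^2+\epsilon^2}\Big|^2d\mathcal P,\qquad\alpha'\ge0 . \tag{8}
$$

Suppose that $v^\dagger\mathsf\Pi v=1$. The Cauchy–Schwarz inequality gives $\alpha\ge1$. If $z$ is not real, then $\alpha'=\alpha$ and ${\rm Re}\,z=1/(2\alpha)\le1/2$. If $z>1/2$ is real, then $\partial_z(v^\dagger\mathsf\Pi v)=1/z-2\alpha<0$, so the value 1 can only be crossed downward. We conclude:

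- **(P1)** Every pole with ${\rm Re}\,z>1/2$ is real.
- **(P2)** For $z>1/2$, the largest eigenvalue of $\mathsf\Pi(\mathbf q,z)$ exceeds 1 if and only if there is a pole to the right of $z$.

Both statements also hold within any decoupled block of $\mathsf\Pi$.

### B. Exact spin–momentum dynamics

#### 1. Closed form of the kernel

We treat $(q_x,q_y,z)$ as a point in three dimensions and borrow the confocal coordinate $\lambda$ from the potential theory of ellipsoids [21]:

$$
\frac{q_x^2}{\lambda+a^2}+\frac{q_y^2}{\lambda+b^2}+\frac{z^2}{\lambda}=1. \tag{9}
$$

For real $z>0$, $\lambda$ is the unique positive root. For other $z$ with ${\rm Re}\,z>0$, it is the unique root whose imaginary part has the sign of ${\rm Im}\,z$. Using principal square roots, we define

$$
\begin{gathered}
R_x=\sqrt{\lambda+a^2},\qquad R_y=\sqrt{\lambda+b^2},\qquad h=\frac{R_xR_y}{\sqrt\lambda},\qquad N=h+\rho,\\
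\mathbf g=\Big(\frac{aq_x}{R_x^2},\frac{bq_y}{R_y^2},0\Big),\qquad g^2=g_x^2+g_y^2,\qquad \mathbf w=(-g_y,\ g_x)^\top .
\end{gathered} \tag{10}
$$

Then, for all real $\mathbf q$, all $a$ and $b$, and ${\rm Re}\,z>0$,

$$
\boxed{\ \mathsf K=\begin{pmatrix}\mathsf W&-i\,\mathsf W\mathbf w\\ i\,\mathbf w^\top\mathsf W&\ h(1-g^2)+\mathbf w^\top\mathsf W\mathbf w\end{pmatrix}\ } \tag{11}
$$

where the in-plane block is

$$
\mathsf W=\rho\,\mathbb 1_2+\frac1{\lambda N}\begin{pmatrix}b^2(z^2+q_x^2)&ab\,q_xq_y\\ ab\,q_xq_y&a^2(z^2+q_y^2)\end{pmatrix}. \tag{12}
$$

The proof is in Appendix A. The coordinate $\lambda$ splits the denominator in Eq. (3) into two factors, whose zeros in $e^{i\theta}$ lie on opposite sides of the unit circle.

Equations (4)–(7) and (11) give the momentum distribution with no expansion in $\mathbf Q$ or $\omega$. They cover the CBS dip, the transient peak, and the region between them.

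#### 2. Spin isotropization time

At $\mathbf q=0$ we have $\lambda=z^2$ and $\rho=z$. With $R_a=\sqrt{z^2+a^2}$ and $R_b=\sqrt{z^2+b^2}$,

$$
\mathsf K(0,z)={\rm diag}\Big(z+\frac{b^2}{h+z},\ z+\frac{a^2}{h+z},\ h\Big),\qquad h=\frac{R_aR_b}z. \tag{13}
$$

For real $z$ the three entries are in nondecreasing order, because $h^2-z^2\ge a^2+b^2$. The condition $K_{xx}=1$ reads

$$
(1-z)f(z^2)=1,\qquad f(x)=\frac{x+b^2+\sqrt{(x+a^2)(x+b^2)}}{b^2}. \tag{14}
$$

Since $f>2$ for $x>0$, there is a root $z_0\in(1/2,1)$. It is unique by the downward-crossing property. By (P1) and (P2), no real or complex pole in any of the three channels lies to its right. The isotropization time is therefore $\tau_{\rm iso}=T\tau$, with $T=1/(1-z_0)$.

Squaring $b^2T-R_b^2=R_aR_b$ gives $b^2T^2=R_b^2(\cot^2\eta+2T-1)$. We also have $b^2T^2=R_b^2T^2-(T-1)^2$. Combining the two,

$$
\boxed{\ \frac{\cot^2\eta}{(T-1)^2}+\frac1{(1-1/T)^2+4(\kappa\ell\sin\eta)^2}=1\ } \tag{15}
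$$

This is a quartic equation in $T$. Its left side decreases for $T>1$, so it has exactly one root there. It follows that $\tau_{\rm iso}/\tau$ decreases strictly with both $\kappa\ell$ and $\eta$, and always exceeds $1+\cot\eta$.

#### 3. Lifetime of the transient backscattering peak

The transient peak arises at small $\eta$ from $\mathbf s\simeq\mathbf s_0\simeq\pm\mathbf e_x$ [17]. For $\mathbf s=\mathbf s_0=\pm\mathbf e_x$, Eq. (6) is $\gamma_0$ times the diagonal element of $\mathsf G$ in the helical state $L_x=\pm1$.

On the axis $\mathbf q=(q,0)$, Eq. (9) describes an ellipse with foci at $q=\pm a$. We define

$$
\rho_\pm=\sqrt{z^2+(q\pm a)^2},\qquad c=\sqrt{\frac\lambda{\lambda+b^2}},\qquad Y=\frac{1-c^2}{\rho+cR_x}, \tag{16}
$$

so that $R_x=(\rho_++\rho_-)/2$ and $\lambda=R_x^2-a^2$. The $x$ component decouples. In the basis $L_x=\pm1$, the remaining block is (Appendix A)

$$
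\mathsf\Pi_{\rm hel}=\begin{pmatrix}c/\rho_+&0\\0&c/\rho_-\end{pmatrix}+\frac Y2\begin{pmatrix}1&1\\1&1\end{pmatrix}. \tag{17}
$$

The exact dispersion relation of the helical modes is therefore

$$
\boxed{\ (\rho_+-c)(\rho_--c)(\rho+cR_x)=(1-c^2)(\rho_+\rho_--cR_x)\ } \tag{18}
$$

Let $z_\gamma$ be the largest root of Eq. (18) over all $q$, provided that a root above $1/2$ exists. We define $\tau_\gamma=\tau/(1-z_\gamma)$. It is the lifetime of both the transient peak and the spin helix. By symmetry we may take $q\ge0$. Three limits can be solved explicitly.

*(i) Small $b$ at fixed $a$.* For $b=0$ the largest root is $z=[1-(q-a)^2]^{1/2}$. It is simple and has a nondegenerate maximum at $q=a$. At that point, $\rho=\sqrt{1+a^2}$, $\lambda=R_x$, and $R_x^2-R_x=\rho^2-1$. To first order in $b^2$,

$$
1-z_\gamma\simeq1-c-\frac Y2\simeq\frac{b^2}{2R_x}\Big(1-\frac1{\rho+R_x}\Big)=\frac{b^2}{2(1+\sqrt{1+a^2})}. \tag{19}
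$$

Equation (14) gives twice this value for $1-z_0$. The ratio $\tau_\gamma/\tau_{\rm iso}\to2$ of diffusion theory thus holds at every fixed $\kappa\ell$ as $\eta\to0$.

*(ii) Large $a$ at fixed $b$.* For $1/2\le z\le1$, the largest eigenvalue of Eq. (17) lies between $c/\rho_-$ and $c/\rho_-+Y$. Moreover,

$$
Y\le\frac{b^2}{R_xR_y\sqrt\lambda}\le\frac{2b}a.
$$

A pole therefore requires $\delta=q-a$ to stay bounded. Then $\lambda=a(\delta+\rho_-)+O(1)$, so $1-c=O(a^{-1})$ and $Y=O(a^{-2})$. The pole condition $\rho_-=c+O(a^{-2})$ becomes

$$
z^2=1-\delta^2-\frac{b^2}{a(1+\delta)}+O(a^{-2}).
$$

The maximum is at $\delta=O(a^{-1})$. Together with Eq. (14), this gives

$$
\frac\tau{\tau_\gamma}=\frac{b^2}{2a}+O(a^{-2}),\qquad
\frac\tau{\tau_{\rm iso}}=\frac{b^2}{a\sqrt{1+b^2}}+O(a^{-2}). \tag{20}
$$

*(iii) Large $a$ at fixed $\beta=b^2/a\simeq2\kappa\ell\eta^2$.* Again $Y\to0$ and $\delta$ is bounded. The largest eigenvalue converges uniformly to $c/\rho_-$, where now $c^2=j/(j+\beta)$ and $j=\delta+\rho_-$.

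On the pole $\rho_-=c$ we have $z^2=j(2c-j)$ and $dz^2/dj=c(3-c^2)-2j$. There is a single stationary point, which is the maximum. With $0<c<1$ as a parameter, it is

$$
\beta=\frac{(1-c^2)(3-c^2)}{2c},\qquad
\frac\tau{\tau_\gamma}=1-\frac c2\sqrt{(3-c^2)(1+c^2)},\qquad
\delta=\frac{c(1-c^2)}2. \tag{21}
$$

For $\delta\ge0$ the limiting eigenvalue decreases strictly with $z$, so the maximal root at finite $a$ converges to this one. Equation (21) holds as long as it gives $\tau_\gamma>2\tau$, which includes all $\beta\le1.7$.

The peak lifetime is thus a universal function of $\kappa\ell\eta^2$. The slowest part of the peak lies a distance $\delta/\ell$ beyond the nominal offset $2\kappa\cos\eta$.

#### 4. The longest-lived spin mode

We now maximize the lifetime over all wave vectors and all poles of $\mathsf G$. By (P1) and $z_0>1/2$, the optimal mode does not oscillate in time. Appendices B and C prove the following statements.

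**(a) Principal axes.** For every $\kappa\ell$ and every $0<\eta<\pi/4$, each optimal wave vector lies on the $x$ or $y$ axis. The optimal mode is either the uniform $x$ polarization or a helical mode. A helical mode solves Eq. (18), with $a\leftrightarrow b$ if it lies on the $y$ axis. At $\eta=\pi/4$ all directions are equivalent.

**(b) Sharp condition for the helix to be slower.** For every $0<\eta\le\pi/4$,

$$
\kappa\ell\sin\eta\le\frac{\sqrt3}2\quad\Longrightarrow\quad\tau_\gamma>\tau_{\rm iso}. \tag{22}
$$

The constant cannot be increased, because Eq. (20) gives

$$
\lim_{a\to\infty}\frac{\tau_\gamma}{\tau_{\rm iso}}=\frac2{\sqrt{1+b^2}}. \tag{23}
$$

**(c) Exchange of the slowest mode.** Fix $b$ and let $a$ be sufficiently large. For $b\le\sqrt3$, the slowest of all spin modes is the helix with wave vector along $x$. For $b>\sqrt3$, it is the uniform polarization.

Near the PSH point, the optimal wave number therefore jumps from about $2\kappa$ to zero at $\kappa\ell\eta\simeq\sqrt3/2$. The spin diffusion equation has no such transition.

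## IV. COMPARISON WITH EARLIER RESULTS

Equation (11) contains the known special cases:

- At $\mathbf q=0$, the element $\Pi_{zz}=z/(R_aR_b)$ agrees with Ref. [7].
- For $a=b$, Eq. (14) becomes $z^3-z^2+a^2z-a^2/2=0$, the Rashba cubic of Refs. [10–12].
- For $b=0$, the eigenvalues of $\mathsf K$ are $\rho$ and $[z^2+(q_x\pm a)^2+q_y^2]^{1/2}$, as required by the SU(2) symmetry [4,14].
- For small $a$, $b$, $q$, and $\omega\tau$, we recover the diffusion operator, $\mathsf K\simeq z+\frac12[(q_x+aL_x)^2+(q_y+bL_y)^2]$.

The cubic equation of Ref. [18] can be written as

$$
(1-z)f_{\rm c}(z^2)=1,\qquad f_{\rm c}(x)=\frac{x+\Lambda_{\rm s}^2}{r_\eta\Lambda_{\rm s}^2},\qquad r_\eta=\frac b{a+b}. \tag{24}
$$

The definition of $\Lambda_{\rm s}$ given there is equivalent to $1/f_{\rm c}(1)=\langle\Omega_y^2/(1+\Omega^2)\rangle$. The right side equals $1-\Pi_{xx}(0,1)=1/f(1)$. Also, $f_{\rm c}(0)=f(0)$.

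The cubic thus replaces the concave function $f$ by its chord on $[0,1]$. Appendix D shows that, for all $\kappa\ell$ and $\eta$,

$$
0.965\,\tau_{\rm iso}<\tau_{\rm iso}^{\rm cubic}\le\tau_{\rm iso}, \tag{25}
$$

with equality only at $\eta=\pi/4$. This accounts for the agreement with the simulations reported in Ref. [18].

At finite wave vector the differences are structural. The ansatz of Ref. [18] omits $K_{xz}$ and $K_{yz}$. These elements appear at first order in $\mathbf q$ and produce the helical poles, so the exact kernel needs no separate treatment of the peak.

Reference [18] quotes $\kappa\ell\eta\lesssim1\ll\kappa\ell$ as the regime of the transient peak. Equation (21) shows that its lifetime remains much longer than $\tau$ in the wider range $\kappa\ell\eta^2\ll1$.

For $\kappa\ell\approx10$ and $\eta=\pi/24$, that work estimates $\tau_\gamma=7.6\tau$ and $\tau_{\rm iso}=9.1\tau$. This order is opposite to the diffusive one. Here $b\approx2.6>\sqrt3$, so it is the order expected from Eq. (23).

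## V. DISCUSSION

We have evaluated the Diffuson and Cooperon for a generic uniform SU(2) gauge field without approximating their dependence on frequency or wave vector. Table I lists the resulting changes.

**Table I.** Approximate and exact descriptions.

| Quantity | Ref. [18] | Present work |
|---|---|---|
| Spin kernel | Diagonal rational ansatz | Eqs. (11), (12) |
| $\tau_{\rm iso}$ | Approximate cubic | Eq. (15) |
| $\tau_\gamma$ | Zero-frequency, one-channel estimate | Eq. (18) |
| Slowest mode over all $\mathbf q$ | Not addressed | Sec. III B 4 |

The solution relies on SOC that is linear in momentum and on white-noise disorder. For nonlinear couplings, an approximation such as that of Ref. [19] is still needed. Corrections in $1/(k_{\rm F}\ell)$ and $\kappa/k_{\rm F}$, including coherent forward scattering, are not included.

One question about the slowest mode remains open. We excluded an optimal helix along the weak axis $y$ only for large $a$ at fixed $b$. For other parameters, statement (a) leaves it as a candidate to be checked with Eq. (18).

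## APPENDIX A: DERIVATION OF EQS. (11), (12), AND (17)

### 1. Factorization

First let $z>0$ be real. We introduce

$$
\mathbf r=(q_x,q_y,z),\qquad \mathbf m=(i\cos\theta,\ i\sin\theta,\ 1),\qquad u=\mathbf m\cdot\mathbf r,\qquad D=u^2+\Omega^2,
$$

and the matrices $\mathsf A={\rm diag}(a,b,0)$ and $\mathsf R=(\lambda+\mathsf A^2)^{1/2}$. Then $\mathbf m\cdot\mathbf m=0$, $i\boldsymbol\Omega=\mathsf A\mathbf m$, and $\det\mathsf R=\lambda h$. Using $(\boldsymbol\Omega\cdot\mathbf L)^2=\Omega^2-\boldsymbol\Omega\boldsymbol\Omega^\top$ in Eq. (3), we find

$$
\mathsf\Pi=P-\Big(\mathsf A\Big\langle\frac{\mathbf m}D\Big\rangle\Big)\cdot\mathbf L-\mathsf A\Big\langle\frac{\mathbf m\mathbf m^\top}{uD}\Big\rangle\mathsf A,\qquad P=\Big\langle\frac uD\Big\rangle. \tag{A1}
$$

Equation (9) says that $\mathbf e=\mathsf R^{-1}\mathbf r$ is a unit vector. The matrix $\mathsf R$ maps the plane normal to $\mathbf r$ onto the plane normal to $\mathbf e$. The singular value decomposition of this map gives right-handed orthonormal frames $(\mathbf f_1,\mathbf f_2,\mathbf r/\rho)$ and $(\mathbf e_1,\mathbf e_2,\mathbf e)$ with

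$$
\mathsf R\mathbf f_j=\mu_j\mathbf e_j,\qquad\mu_j>0,\qquad\mu_1\mu_2=\lambda h/\rho. \tag{A2}
$$

The last equality follows from $\mathsf R\mathbf f_1\times\mathsf R\mathbf f_2=(\det\mathsf R)\,\mathsf R^{-1}\mathbf r/\rho$.

Set $M_j=\mathbf e_j\cdot\mathsf R\mathbf m$, $M_\pm=M_1\pm iM_2$, and $\mathbf d=\mathsf R^{-2}\mathbf r$. Since $\mathbf e\cdot\mathsf R\mathbf m=u$ and $\mathbf m$ is a null vector,

$$
\mathbf m=u\,\mathbf d+\sum_j\frac{M_j}{\mu_j}\mathbf f_j,\qquad D=u^2-(\mathsf R\mathbf m)^2=-M_+M_-. \tag{A3}
$$

### 2. Angular averages

Because ${\rm Re}\,u=z>0$, the function $D=(u+i|\boldsymbol\Omega|)(u-i|\boldsymbol\Omega|)$ has no zero for real $\theta$. The winding numbers of $M_\pm$ are therefore unchanged when $a$, $b$, and $\mathbf q$ are taken continuously to zero. A rotation of $(\mathbf e_1,\mathbf e_2)$ only multiplies $M_\pm$ by a constant phase. At the end point $M_\pm\propto e^{\pm i\theta}$, so the winding numbers are $\pm1$.

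With $\zeta=e^{i\theta}$, the functions $\zeta M_\pm$ and $\zeta u$ are polynomials in $\zeta$. By the argument principle, $\zeta M_-$ has no zero in the unit disk, and $\zeta u$ has exactly one, which we call $\zeta_0$. Cauchy's theorem and $\langle1/u\rangle=1/\rho$ give

$$
\Big\langle\frac1{M_-}\Big\rangle=0,\qquad
\Big\langle\frac{M_+}{uM_-}\Big\rangle=\frac1\rho\,\frac{M_+}{M_-}\Big|_{\zeta_0}=\frac1\rho\,\frac{\mu_1-\mu_2}{\mu_1+\mu_2}. \tag{A4}
$$

For the last step, note that at $\zeta_0$ the vector $\zeta\mathbf m$ is nonzero, null, and orthogonal to $\mathbf r$. It is thus proportional to $\mathbf f_1\pm i\mathbf f_2$. The sign is $+$ by continuity from $\mathbf q=0$, where $\zeta_0=0$ and $\zeta\mathbf m\propto(1,i,0)$.

Complex conjugation combined with $\theta\to\theta+\pi$ exchanges $M_+$ and $M_-$ and leaves $u$ unchanged. The two averages in Eq. (A4) therefore keep their values under this exchange. It follows that

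$$
\Big\langle\frac{M_j}D\Big\rangle=0,\qquad\Big\langle\frac{M_jM_k}{uD}\Big\rangle=-\frac{\mu_j\delta_{jk}}{\rho(\mu_1+\mu_2)}.
$$

With Eq. (A3), this gives

$$
\Big\langle\frac{\mathbf m}D\Big\rangle=P\mathbf d,\qquad
\Big\langle\frac{\mathbf m\mathbf m^\top}{uD}\Big\rangle=P\mathbf d\mathbf d^\top-\sum_j\frac{\mathbf f_j\mathbf f_j^\top}{\rho\mu_j(\mu_1+\mu_2)}. \tag{A5}
$$

The second matrix is traceless, so $Pd^2=1/(\rho\mu_1\mu_2)=1/(\lambda h)$. Since $\mathbf g=\mathsf A\mathbf d$ and $g^2=1-\lambda d^2$, we obtain

$$
\mathsf\Pi=P\,(1-\mathbf g\cdot\mathbf L-\mathbf g\mathbf g^\top)+\mathsf S,\qquad
P=\frac1{h(1-g^2)},\qquad
\mathsf S=\sum_j\frac{\mathsf A\mathbf f_j\mathbf f_j^\top\mathsf A}{\rho\mu_j(\mu_1+\mu_2)}. \tag{A6}
$$

For $q_y=0$ we can take $\mathbf f_2=\mathbf e_y$. Then $\mu_2=R_y$ and $\mu_1=R_x\sqrt\lambda/\rho$, so $\mathsf S$ is diagonal with $S_{yy}=Y$ and $S_{zz}=0$. The focal distances are $\rho_\pm=R_x(1\pm g_x)$, which gives $P(1\mp g_x)=c/\rho_\pm$. This proves Eq. (17).

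### 3. Inversion

Let $\psi=abz/\lambda$, and let $\mathsf C$ be the in-plane block of $\mathsf A(\rho^2-\mathbf r\mathbf r^\top)\mathsf A$. Equation (12) is then $\mathsf W=\rho+{\rm adj}\,\mathsf C/(\lambda N)$. Direct evaluation with Eq. (9) gives the in-plane identities

$$
{\rm tr}\,\mathsf C=\lambda(h^2-\rho^2-\psi^2),\qquad
\det\mathsf C=\lambda^2\psi^2\rho^2,\qquad
\mathsf A(\mathsf R^{-2}-\mathbf d\mathbf d^\top)\mathsf A=\frac{\mathsf C+\lambda\psi^2}{\lambda h^2}. \tag{A7}
$$

We also have $\mu_1^2+\mu_2^2=2\lambda+{\rm tr}\,\mathsf C/\rho^2$. Together with Eqs. (A2) and (A7), this yields

$$
\rho^2(\mu_1+\mu_2)^2=\lambda(N^2-\psi^2),\qquad\det\mathsf W=h\rho\,(1-\psi^2/N^2). \tag{A8}
$$

To evaluate $\mathsf S$, we use

$$
\frac1{\mu_j(\mu_1+\mu_2)}=\frac{1+\mu_1\mu_2/\mu_j^2}{(\mu_1+\mu_2)^2},\qquad
\sum_j\mathbf f_j\mathbf f_j^\top=1-\frac{\mathbf r\mathbf r^\top}{\rho^2},\qquad
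\sum_j\frac{\mathbf f_j\mathbf f_j^\top}{\mu_j^2}=\mathsf R^{-2}-\mathbf d\mathbf d^\top.
$$

Within the in-plane block, we find

$$
\frac1h+\mathsf S=\frac1h+\frac{\mathsf C+(\rho/h)(\mathsf C+\lambda\psi^2)}{\rho\lambda(N^2-\psi^2)}=\frac{\rho+\mathsf C/(\lambda N)}{\det\mathsf W}=\mathsf W^{-1}.
$$

In the same block, $P(1-\mathbf g\mathbf g^\top)=1/h+P\mathbf w\mathbf w^\top$. Equation (A6) becomes

$$
\mathsf\Pi=\begin{pmatrix}\mathsf W^{-1}+P\mathbf w\mathbf w^\top&iP\mathbf w\\-iP\mathbf w^\top&P\end{pmatrix}, \tag{A9}
$$

whose inverse is Eq. (11).

### 4. Complex frequencies

Equation (9) is equivalent to

$$
z^2=\lambda-q^2+\frac{a^2q_x^2}{\lambda+a^2}+\frac{b^2q_y^2}{\lambda+b^2}.
$$

For ${\rm Im}\,z^2>0$ no root is real, so the number of roots in the upper half-plane is constant. As $z^2\to i\infty$, one root behaves as $z^2$, and any others approach $-a^2$ or $-b^2$ from below. Hence there is exactly one root in the upper half-plane, and it is simple.

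This root is analytic in $z$. It continues the positive root, for which $d\lambda/dz^2>0$. The lower half-plane follows by conjugation.

The principal square roots are therefore analytic for ${\rm Re}\,z>0$. The arguments of $R_x$ and $R_y$ lie between $0$ and $\arg\sqrt\lambda$, so ${\rm Re}\,h>0$ and $N\ne0$. The identity $\mathsf K\mathsf\Pi=1$ thus extends to the whole half-plane.

## APPENDIX B: LOCATION OF THE SLOWEST MODE

### 1. Scalar pole equation

Let $\phi=ab/\sqrt\lambda$ and $\chi=\phi^2-\psi^2$. The trace of the last identity in Eq. (A7) gives

$$
Z:=h^2(1-g^2)=h^2-\rho^2+\lambda-\chi.
$$

Since $\mathsf A\mathbf g=\mathbf r-\lambda\mathbf d$ and $\mathbf r\cdot\mathbf d=1$,

$$
\mathbf w^\top({\rm adj}\,\mathsf C)\mathbf w=|\mathbf r\times\mathsf A\mathbf g|^2=\lambda^2(\rho^2d^2-1).
$$

Hence $K_{zz}=\rho+(Z-\lambda)/N$. Equations (11), (A1), (A7), and (A8) now give

$$
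{\rm tr}\,\mathsf K=\rho+2h-\frac{\phi^2}N,\qquad
\det\mathsf K=\rho Z\Big(1-\frac{\psi^2}{N^2}\Big),\qquad
{\rm tr}\,\mathsf\Pi=\frac1\rho+\frac{2h}Z.
$$

We insert these into $\det(\mathsf K-1)=(1-{\rm tr}\,\mathsf\Pi)\det\mathsf K+{\rm tr}\,\mathsf K-1$. The result is $\det(\mathsf K-1)=(1-\psi^2/N^2)F$, where

$$
F=(\rho-1)(H^2+\lambda-\chi-\rho^2)+\frac{B_-}{N_-}-\frac{B_+}{N_+}, \tag{B1}
$$

with $H=h-1$, $N_\pm=N\pm\psi$, and $2B_\pm=\psi H\pm\chi$.

### 2. Absence of interior minima

Fix a real $z>1/2$ and $\lambda>z^2$. Equation (9) then defines an ellipse in the $\mathbf q$ plane. On it, $F$ varies only through

$$
\rho^2=\lambda+a^2q_x^2/R_x^2+b^2q_y^2/R_y^2.
$$

For $a>b$, $\rho$ is strictly monotonic along each quarter of the ellipse. With primes denoting derivatives with respect to $\rho$, we show that

$$
F''\ge0\quad\Longrightarrow\quad F'>0. \tag{B2}
$$

We have $\rho\ge\sqrt\lambda>1/2$, $0\le\psi\le\phi$, and $h\ge\phi+\sqrt\lambda$. Therefore $B_+\ge B_-$ and $N_+\ge N_->\rho+1/2>1$. The assumption $F''\ge0$ reads

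$$
\frac{B_-}{N_-^3}-\frac{B_+}{N_+^3}\ge3\rho-1>0.
$$

This is impossible if $B_-\le0$. Thus $B_\pm>0$, $H>0$, and

$$
B_-\ge(3\rho-1)N_-^3\ge2\rho(3\rho-1).
$$

Using $\chi=\psi H-2B_-$, we obtain

$$
\begin{aligned}
F'&=H(H-\psi)+2B_-+\lambda+2\rho-3\rho^2-\frac{B_-}{N_-^2}+\frac{B_+}{N_+^2}\\
&\ge H(H-\psi)+\frac{B_-}2+\lambda+\rho\;>\;H(H-\psi)+\frac{B_-}2+\frac34 .
\end{aligned}
$$

Now $\psi\le\phi<H+1/2$, so the last expression is positive if $H\ge\psi$ or $H\le3/2$.

In the remaining case, $3/2<H<\psi$, we have $\chi<H+1/4$ and hence $2B_->H^2-H-1/4$. Then $4F'>H^2-3H+11/4>0$. This proves Eq. (B2).

### 3. Proof of statement (a)

Let $z_*\ge z_0>1/2$ be the supremum of the real parts of all poles over all $\mathbf q$. It is attained, because ${\rm tr}\,\mathsf\Pi\to0$ as $q\to\infty$, uniformly for $1/2\le z\le1$.

By (P2), $\mathsf K(\mathbf q,z_*)\ge1$ for every $\mathbf q$. Thus $F\ge0$ everywhere at $z=z_*$, and $F=0$ at an optimal wave vector. If that wave vector were off the axes, it would be an interior minimum of $F(\rho)$, with $F'=0$ and $F''\ge0$. This contradicts Eq. (B2).

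On the $x$ axis with $q\ne0$, the decoupled longitudinal mode has $K_{xx}=\rho+b^2\rho^2/[\lambda(h+\rho)]$. At fixed $\lambda$ this expression increases with $\rho$. Since $\rho\ge\sqrt\lambda>z_*\ge z_0$,

$$
K_{xx}(\mathbf q,z_*)\ge K_{xx}(0,\sqrt\lambda)>1.
$$

The same bound holds for $K_{yy}$ on the $y$ axis, because $a\ge b$. An optimal mode with $\mathbf q\ne0$ is therefore helical.

### 4. Proof of statement (c)

Fix $b$, and consider $\mathbf q=(0,q)$ with $q>0$ and $z_0\le z\le1$. Equation (17) with $a\leftrightarrow b$ shows that $P\le1/(q-b)$ for $q>b$. Then ${\rm tr}\,\mathsf\Pi=1/\rho+2P\le3/(q-b)$, so a pole requires $q\le b+3$.

By Eq. (A9), the helical pole condition on this axis is

$$
\frac1{W_{xx}}+\frac{g^2P}{1-P}=1,\qquad W_{xx}=\rho+\frac{b^2z^2}{\lambda N}. \tag{B3}
$$

Here $\lambda$ does not depend on $a$, while $h$ grows linearly with $a$. Uniformly in the stated range, the second term of Eq. (B3) is $O(q^2/a)$, and $\partial W_{xx}/\partial q^2=1/(2\rho)+O(1/a)$.

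At $q=0$ we have $W_{xx}\ge1$, because $z\ge z_0$. For large $a$ it follows that $1-1/W_{xx}\ge Cq^2$, with $C>0$ independent of $a$. Equation (B3) then has no solution.

Only the uniform mode and the helix along $x$ remain. Equation (22) orders them for $b\le\sqrt3$, and Eq. (23) orders them for $b>\sqrt3$.

## APPENDIX C: PROOF OF EQ. (22)

Assume $b^2\le3$. By (P2), it suffices to show that the diagonal element $c/\rho_-+Y/2$ of Eq. (17) exceeds 1 at $q=a$ and $z=z_0$.

At this point, write $X=R_x=z/2+X'$, where $X'=\sqrt{a^2+z^2/4}$. Then $\rho_-=z$, $\lambda=zX$, and $\rho=R_a\le X$. Hence $Y\ge(1-c)/X$, and it is enough to prove

$$
(1-c)\,X'/X<1-z.
$$

The function $\varphi(t)=1-(1+t)^{-1/2}$ is increasing and concave, with $\varphi(0)=0$. We have $1-c=\varphi(b^2/zX)$ and $1-z=\varphi(z^{-2}-1)$. A sufficient condition is therefore $b^2X'/(zX^2)<z^{-2}-1$.

Equation (14) gives $zb^2/(1-z)=z^2+R_aR_b$, so this condition becomes

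$$
z^2+R_aR_b<(1+z)X^2/X'.
$$

Moreover,

$$
\frac{X^2}{X'}=z+X'+\frac{z^2}{4X'}\ge z+R_a-\varepsilon,\qquad\varepsilon:=R_a-\sqrt{R_a^2-z^2/4}.
$$

It remains to show that

$$
R_a(R_b-1-z)+(1+z)\varepsilon<z. \tag{C1}
$$

If $R_b\le1+z$, this follows from $\varepsilon\le z^2/(4R_a)\le z/4$.

If $R_b>1+z$, then $R_a>1+z>2z$. This gives $\varepsilon\le2z^2/(15R_a)$ and $(1+z)\varepsilon<2z^2/15$. The assumption $b^2\le3$ and Eq. (14) give, respectively,

$$
R_b-1-z\le\frac{2(1-z)}{R_b+1+z},\qquad(1-z)R_a=z\Big(R_b-\frac z{R_b}\Big).
$$

Equation (C1) thus follows if

$$
1+z-R_b+\frac{2z}{R_b}-\frac{2z}{15}(R_b+1+z)>0. \tag{C2}
$$

We use $1/R_b\ge1-R_b/4$, and then $R_b\le(R_b^2+4)/4\le(7+z^2)/4$. The left side of Eq. (C2) is at least

$$
\frac{-90+211z-46z^2-19z^3}{120}.
$$

The numerator is concave on $[1/2,1]$ and equals $13/8$ and $56$ at the end points. It is therefore positive, which completes the proof.

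## APPENDIX D: PROOF OF EQ. (25)

Every real root of Eq. (24) satisfies $0<1-z\le r_\eta\le1/2$, and the three roots sum to 1. Hence there is exactly one real root $z_{\rm c}$, and it has the largest real part. Let $T_{\rm c}=1/(1-z_{\rm c})$.

On $(0,1)$ we have $f_{\rm c}\le f$, with strict inequality unless $a=b$. It follows that $z_{\rm c}\le z_0$ and $T_{\rm c}\le T$, with equality only for $a=b$.

For the other bound, let $a>b$ and $x=z_0^2$. We write

$$
T-T_{\rm c}=[f(x)-f_{\rm c}(x)]+f_{\rm c}'\,(z_0^2-z_{\rm c}^2). \tag{D1}
$$

*First term.* Put $a=\sinh\alpha_1$ and $b=\sinh\alpha_2$, and define $p=\cosh(\alpha_1-\alpha_2)$ and $k=\sinh(\alpha_1-\alpha_2)$. On $0\le x\le1$, the chord of $R_aR_b$ is $J=ab+px$. Then

$$
R_a^2R_b^2-J^2=k^2x(1-x),\qquad J=pR_b^2+kb\sqrt{1+b^2}\ge kR_b(R_b+b).
$$

We also have $R_aR_b\ge J$, $1-x<2/T$, and $b^2T=R_b^2+R_aR_b\ge2R_b\sqrt J$. With $t=b/R_b$, these give

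$$
\frac{f(x)-f_{\rm c}(x)}T\le\frac{k^2x}{b^2T^2J}\le\frac{k^2xb^2}{4R_b^2J^2}\le\frac{t^2(1-t)}{4R_b^2(1+t)}<0.0226 .
$$

In the last step, $R_b>1$ by Eq. (15), and the maximum of $t^2(1-t)/(1+t)$ on $[0,1]$ is $(5\sqrt5-11)/2$.

*Second term.* Since $f_{\rm c}(0)\ge2$,

$$
f_{\rm c}'\le\frac{T_{\rm c}(2z_{\rm c}-1)}{z_{\rm c}^2}\le\frac{T_{\rm c}(2z_0-1)}{z_0^2},\qquad
z_0^2-z_{\rm c}^2\le\frac{2z_0(T-T_{\rm c})}{TT_{\rm c}}.
$$

The second term of Eq. (D1) is therefore at most

$$
\frac{2(2z_0-1)(1-z_0)}{z_0}\,(T-T_{\rm c})\le(6-4\sqrt2)(T-T_{\rm c}).
$$

Combining the two estimates gives $(T-T_{\rm c})/T<0.0226/(4\sqrt2-5)<0.035$.
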